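\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\Gm}{\mathbf{G}}
\newcommand{\Xm}{\mathbf{X}}
\newcommand{\Ym}{\mathbf{Y}}
\newcommand{\Zm}{\mathbf{Z}}
\newcommand{\hv}{\mathbf{h}}
\newcommand{\qv}{\mathbf{q}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\wt}{\tilde{\mathbf{w}}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
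\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\En}{\mathsf{H}}
\newcommand{\en}{\mathsf{h}}
\newcommand{\In}{\mathsf{I}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\defsym}{\hfill$\lozenge$}
\newcommand{\thmsym}{\hfill$\square$}

\begin{document}

\title{The Non-Integer Penalty of Compute-and-Forward:\\ Converses for Arbitrary Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lattice-based compute-and-forward does not require the transmitters to know the channel. In exchange, on almost every channel, its rates grow no faster with the signal-to-noise ratio than those for decoding the messages themselves. This paper proves that no other code does better, for any fixed coherence time and any number of fading blocks. Specifically, for most channel realizations, a receiver that can decode a linear combination of its own choosing has essentially learned every message that appears in it. This determines the degrees of freedom of linear computation with unequal powers, multiple antennas, and multiple receivers. For instance, $K$ single-antenna relays share one degree of freedom, whereas $K$ are achievable with exact channel knowledge. The proof combines the Kakeya maximal estimate with a multiscale argument over the subspaces of coefficient vectors. For unbounded coherence time, a weaker converse is obtained: two transmitters have at most $1.253$ degrees of freedom.
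\end{abstract}

\section{Introduction}

Suppose that several transmitters share a Gaussian channel and that each receiver is content with linear combinations of their messages over a finite field. The compute-and-forward strategy of Nazer and Gastpar~\cite{ng11} meets such demands with nested lattice codes. Nazer, Cadambe, Ntranos, and Caire~\cite{ncnc16} extended it to unequal powers and to several combinations per receiver. In both formulations, the encoders are fixed before the channel is known, and each receiver then picks coefficients to suit its own channel.

The price is a \emph{non-integer penalty}: the difference between the channel gains and the integer coefficients acts as noise. Niesen and Whiting~\cite{nw12} showed that this limits the lattice scheme to fewer than two degrees of freedom on almost every network with $K$ transmitters and $K$ relays, and the exact value is one~\cite{oen14}. They also showed that $K$ degrees of freedom are achievable by codes built from the exact channel gains, and they asked whether the lattice scheme is optimal when such knowledge is excluded.

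We study this question for linear combinations over a finite field, the demands considered in~\cite{ng11,ncnc16}. There are two difficulties. The encoders need not have any algebraic structure, so Diophantine approximation does not apply. In addition, the receiver chooses its coefficients after seeing the channel, from a field that may be arbitrarily large. Any one coefficient vector may be used on only a tiny set of channels, and a converse for each fixed vector says nothing about the union of these sets.

The main contribution of this paper is a sharp converse that overcomes both difficulties. We show that every code has a fixed set of users with two properties: for most channels, all decodable combinations involve only these users, and their individual messages are essentially known to the receiver. Thus, to first order at high power, compute-and-forward reduces to decode-and-forward.

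The scope of this result should be stated clearly. The coherence time is arbitrary but is held fixed as the power grows, while the number of fading blocks, the field, and the encoders are unrestricted. This covers quasi-static channels at any fixed blocklength as well as block fading with arbitrarily long codes. It does not cover a single channel realization with unbounded blocklength, which is the limit taken in~\cite{ncnc16,nw12}. There we fall short of the sharp answer: for two users, we lower the cut-set bound of $2$ degrees of freedom to $1.253$, whereas lattices achieve $1$.

\subsection{Related Work}

The basic converse for compute-and-forward is the genie-aided bound of~\cite[Section XI]{ng11}, which does not detect any non-integer penalty. Diophantine bounds~\cite{nw12,oen14} apply to the lattice scheme, and the optimality results of~\cite{slk20} apply to a random ensemble of linear codes. Karamchandani, Niesen, and Diggavi~\cite{knd13} proved that computation is no easier than communication for most pairs of a target function and a deterministic channel. Suh, Goela, and Gastpar~\cite{sgg16} gave converses for delivering one prescribed sum over finitely many known channels. Sumset inequalities were recently applied to a distributed computation problem by Sun~\cite{sun26}.

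Our proofs borrow three ideas. First, for coherence time one, our entropy comparison (Lemma~\ref{l:box}) is a form of the aligned image sets bound of Davoodi and Jafar~\cite{dj16}. For longer coherence times, we derive it from the Kakeya maximal estimate, which is used as a black box (see Section~\ref{s:kakeya}). Second, the covering argument in Section~\ref{s:proofadapt} is inspired by the non-divergence method of Kleinbock and Margulis~\cite{km98}, with equivocations in place of covolumes of sublattices. Third, for unbounded coherence time, we use the sums-differences inequality of Katz and Tao~\cite{kt02} along arithmetic progressions of slices, as in the work of Bourgain~\cite{bourgain99}.

\subsection{Paper Organization}

Section~\ref{s:problem} describes the model, first informally and then formally. Section~\ref{s:main} states the results without reference to Kakeya sets. Section~\ref{s:entropy} develops the entropy inequalities, and Sections~\ref{s:proofadapt}--\ref{s:prooflong} prove the converses. Supporting calculations are in the appendices.

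\section{Problem Statement}\label{s:problem}

\subsection{Notation}

Logarithms are to base $2$. We write $\En$ for Shannon entropy, $\en$ for differential entropy, and $\fl{\cdot}$ for the elementwise floor. The Lebesgue measure of $J\subset\RR$ is $|J|$. A \emph{box} is a product of bounded intervals. For a set of users $\Ic$, the tuple of their messages is $w_\Ic$.

\subsection{Channel Model}

There are $L$ single-antenna transmitters and a receiver with $N$ antennas. A codeword spans $B$ blocks of $T$ channel uses, so the blocklength is $n=BT$. In block $b$, the receiver observes
\begin{equation*}
\Ym_b=\Hm_b\Xm_b+\Zm_b\ ,
\end{equation*}
where $\Hm_b\in\RR^{N\times L}$, the $\ell$th row of $\Xm_b\in\RR^{L\times T}$ is the $b$th segment $\xv_{\ell,b}$ of the codeword $\xv_\ell$, and $\Zm_b$ has i.i.d.\ standard Gaussian entries. The power constraints are $\ex\|\xv_\ell\|^2\le nP_\ell$ with $P_\ell\le P$. We put $\Hm=(\Hm_1,\ldots,\Hm_B)$ and write $\Ym_\Hm$ for the entire output under a given $\Hm$.

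Fix $M\ge1$. The channel $\Hm$ is uniform on a box $\Bc\subseteq[-M,M]^{NLB}$. The receiver knows $\Hm$, while the transmitters know only $\Bc$. We call $\Bc$ \emph{coarse} if all of its sides have length at least $1/M$. The full cube models the absence of channel knowledge, and other coarse boxes model knowledge to a fixed precision. Other fading laws are discussed in Remark~\ref{r:fading}.

\subsection{High-Level Overview}

Take two users of rate $R$ and the channel $y=x_1+hx_2+z$. For a lattice code, the $h$-axis contains many short intervals, centered at rationals, on each of which one particular combination is decodable. When $2R$ is well above $\frac12\log P$, these intervals are far apart compared to their lengths. A better code would have to pack them closely.

We will show that, for any code, decodability spreads. If a function of the messages is decodable on a constant fraction of an interval, then it is nearly decodable on most of that interval, however short the interval is. Closely packed intervals therefore produce a channel at which two independent combinations are nearly decodable. These determine both messages, which forces $2R\le\frac12\log P+o(\log P)$.

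With more users, the argument is repeated. Each repetition raises the dimension of the nearly decodable subspace, so it ends after $L$ rounds regardless of the field size.

\subsection{Formal Problem Statement}

\begin{definition}[Codes]
The \emph{messages} $w_1,\ldots,w_L$ are independent, and $w_\ell$ is uniform on a set of size $2^{nR_\ell}$. A \emph{code} consists of a finite field $\FF$, an integer $k$, and, for each user, an injective \emph{labeling} $w_\ell\mapsto\wt_\ell\in\FF^k$ and an \emph{encoder} $w_\ell\mapsto\xv_\ell\in\RR^n$ that meets the power constraint. The \emph{linear combination} with coefficient vector $\qv\in\FF^L$ is $\uv_\qv=\sum_\ell q_\ell\wt_\ell$. \defsym
\end{definition}

\begin{remark}
Neither map is assumed to be linear. The signal levels and ``don't care'' entries of~\cite{ncnc16} are included by letting $\wt_\ell$ be the coset representative selected by the $\ell$th encoder, as in the schemes of that paper with fixed dithers. \defsym
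\end{remark}

\begin{definition}[Equivocation]
For a function $U$ of the messages, let
\begin{equation*}
\psi_U(\Hm)=\tfrac1n\En(U\mid\Ym_\Hm)\ .
\end{equation*}
We write $\psi_\qv$ when $U=\uv_\qv$, and $\psi_\Sc$ when $U=(\uv_\qv)_{\qv\in\Sc}$ for a subspace $\Sc\subseteq\FF^L$. A vector $\qv$ is \emph{$\eta$-decodable} at $\Hm$ if $\psi_\qv(\Hm)\le\eta\log P$. \defsym
\end{definition}

\begin{definition}[Degrees of Freedom]
A family of codes indexed by $P\to\infty$ has \emph{degrees of freedom} $r_\ell=\lim R_\ell/(\frac12\log P)$, assumed finite. We fix any sequence $\delta_P\to0$ and say that $\qv$ is \emph{reliably decodable} at $\Hm$ if some decoder recovers $\uv_\qv$ from $\Ym_\Hm$ with error probability at most $\delta_P$. \defsym
\end{definition}

By Fano's inequality, a reliably decodable vector satisfies
\begin{equation}\label{e:fano}
\psi_\qv(\Hm)\le1+\delta_P\sum_\ell R_\ell=o(\log P)\ .
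\end{equation}

\section{Main Results}\label{s:main}

We begin with a summary.
\begin{itemize}
\item \textbf{Choice of Coefficients:} Theorem~\ref{t:adapt} shows that the receiver gains nothing, to first order, by adapting its coefficients to the channel.
\item \textbf{Individual Messages:} Theorem~\ref{t:messages} shows that a decodable combination reveals its constituent messages.
\item \textbf{Multiple Receivers:} Theorem~\ref{t:region} shows that the computation region is the multiple-access region of a single receiver.
\item \textbf{Unbounded Coherence Time:} Theorem~\ref{t:long} gives a two-user bound that is uniform in $T$.
\end{itemize}

\subsection{Choice of Coefficients}

\begin{theorem}\label{t:adapt}
Fix $T,L,N,M$ and $\epsilon,\eta\in(0,1)$. There is a $P_0$ such that, for all $P\ge P_0$, all $B$, every box $\Bc$, and every code, some subspace $\Sc^*\subseteq\FF^L$ has the following properties.
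\begin{itemize}
\item[(a)] With probability at least $1-\epsilon$ over $\Hm$, every vector that is $\eta$-decodable at $\Hm$ lies in $\Sc^*$.
\item[(b)] $\ex\,\psi_{\Sc^*}(\Hm)\le2L3^L\eta\log P$. \thmsym
\end{itemize}
\end{theorem}
The proof is given in Section~\ref{s:proofadapt}. Note that $P_0$ does not depend on the field, the number of blocks, or the size of the box.

\subsection{Individual Messages}

For coarse boxes, the subspace can be replaced by a set of users.

\begin{theorem}\label{t:messages}
Fix $T,L,N,M$ and $\epsilon,\eta\in(0,1)$. There is a $P_0$ such that, for all $P\ge P_0$, all $B$, every coarse box $\Bc$, and every code, some set of users $\Dc$ has the following properties.
\begin{itemize}
\item[(a)] With probability at least $1-\epsilon$ over $\Hm$, every vector that is $\eta$-decodable at $\Hm$ is supported on $\Dc$.
\item[(b)] $\ex\,\psi_{w_\Dc}(\Hm)\le3^{L+1}L^3\eta\log P$. \thmsym
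\end{itemize}
\end{theorem}
The proof is given in Section~\ref{s:proofmessages}. An exceptional set of channels is unavoidable, since lattice codes compute the sum at full rate when all gains are equal to one.

\subsection{Multiple Receivers}

Now let there be $K\ge1$ receivers with $N$ antennas each. Each channel is uniform on its own coarse box, and the channels may be dependent across receivers.

\begin{theorem}\label{t:region}
Fix $T$, a set of users $\Uc$, and powers $P_\ell=P^{\beta_\ell}$ with $0\le\beta_\ell\le1$. Consider a family of codes, in which $B$ and $\FF$ may vary with $P$. Suppose that, with probability bounded away from zero, every user in $\Uc$ has a nonzero coefficient in some vector that is reliably decodable at some receiver. Then
\begin{equation}\label{e:region}
\sum_{\ell\in\Ic}r_\ell\le\max_{\Jc\subseteq\Ic,\ |\Jc|\le N}\ \sum_{\ell\in\Jc}\beta_\ell\qquad\text{for all }\Ic\subseteq\Uc\ .
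\end{equation}
\thmsym
\end{theorem}
See Appendix~\ref{a:region} for the proof. The inequalities~\eqref{e:region} describe the degrees-of-freedom region of the multiple-access channel. When $\Uc$ contains all users, they are achievable with Gaussian codebooks and joint decoding of all messages at every receiver~\cite{elgamalkim}. The converse is therefore tight, and it holds even if $99\%$ outage is tolerated.

\begin{example}
For $L$ equal-power users and a single-antenna receiver, any combination that involves all users has at most $1/L$ symmetric degrees of freedom, even if the receiver chooses the coefficients. The genie-aided bound of~\cite{ng11} gives $1$. \defsym
\end{example}

\begin{example}
If $K$ single-antenna relays must together obtain a full-rank system of combinations, then $\sum_\ell r_\ell\le1$ for every $K$. The cut-set bound is $\min(K,L)$. \defsym
\end{example}

\begin{remark}\label{r:fading}
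For fixed $B$, Theorem~\ref{t:region} holds for every fixed fading law whose marginal at each receiver has a density, including Gaussian fading. Indeed, we may take $\Bc$ to be a cube that carries nearly all of the probability. The exceptional set in Theorem~\ref{t:messages}(a) has arbitrarily small Lebesgue measure and hence arbitrarily small probability. \defsym
\end{remark}

\begin{remark}
The restriction to linear combinations matters. At fixed blocklength, a relay can recover a coarse quantization of its noiseless observation with error probability tending to zero as $P\to\infty$. Our results do not apply to such functions, nor to combinations whose coefficients are $k\times k$ matrices. \defsym
\end{remark}

\subsection{Unbounded Coherence Time}

Let $\alpha_0=1.67513\ldots$ be the largest root of $\alpha^3-4\alpha+2$.

\begin{theorem}\label{t:long}
Let $L=2$, $N=1$, and $B=1$, and let the blocklength $n=T$ depend arbitrarily on $P$. Suppose that, with probability bounded away from zero, the vectors that are reliably decodable at the $K$ receivers span $\FF^2$. Then
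\begin{equation*}
r_1+r_2\le\frac{2\alpha_0}{1+\alpha_0}<1.253\ .
\end{equation*}
\thmsym
\end{theorem}
The proof is given in Section~\ref{s:prooflong} and does not use the Kakeya maximal estimate.

\section{Entropy Along Lines}\label{s:entropy}

As one channel gain varies, each tuple of codewords traces out a line of noiseless outputs. A code with unusually small output entropy over a range of gains is thus a family of lines with small cross-sections. Kakeya estimates limit such families.

\subsection{Kakeya Estimates}\label{s:kakeya}

For $F:\RR^m\to\RR$ and a unit vector $e$, let $F^*_\delta(e)$ be the supremum of the average of $|F|$ over all tubes of length $1$, radius $\delta$, and direction $e$.

\begin{theorem}[Kakeya Maximal Estimate]\label{t:kakeya}
For every $m\ge2$ and $\gamma>0$, there is a $C$ such that
\begin{equation*}
\|F^*_\delta\|_{L^m(S^{m-1})}\le C\delta^{-\gamma}\|F\|_{L^m(\RR^m)}
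\end{equation*}
for all $F\in L^m(\RR^m)$ and $0<\delta<1$. \thmsym
\end{theorem}
We need the case $m=T+1$. For $m=2$, the estimate is due to C\'ordoba~\cite{cordoba77}. For $m=3$, it is proved in~\cite{oai3}, following the solution of the Kakeya set conjecture in $\RR^3$ by Wang and Zahl~\cite{wz25}. For general $m$, it is a standard consequence of Sogge's local smoothing conjecture (see~\cite{tao99}), which is proved in every dimension in the recent manuscript~\cite{oails}, as reported in~\cite{kulkarni26}. Theorems~\ref{t:adapt}--\ref{t:region} rely on that manuscript when $T\ge3$.

The second estimate is lossy but does not depend on the dimension. We state it in the entropy form of Green and Ruzsa~\cite{gr19}.

\begin{theorem}[{\cite{kt02,gr19}}]\label{t:kt}
For every $\alpha>\alpha_0$, there is an integer $j_0$ such that
\begin{equation*}
\En(A)\le\alpha\max_{0\le j\le j_0}\En(V+jA)
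\end{equation*}
for all $n$ and all finitely supported random pairs $(A,V)$ in $\ZZ^n\times\ZZ^n$. \thmsym
\end{theorem}
The usual statement bounds $\En(X-Y)$ by finitely many entropies $\En(X+rY)$ with rational slopes $r\ne-1$. The form above follows by setting $A=X-Y$, clearing denominators, and shifting the slopes. Vectors reduce to scalars through a linear map that is injective on the supports.

\subsection{Entropy Inequalities}

In this subsection, $A$, $A'$, and $V$ are finitely supported random vectors in $\RR^T$ with arbitrary dependence. For an independent standard Gaussian vector $Z$, define
\begin{equation*}
\In(A)=\en(A+Z)-\en(Z)\ ,\qquad\Lambda(A)=\log\big(2+\ex\|A\|^2\big)\ .
\end{equation*}
Note that $0\le\In(A)\le\frac T2\Lambda(A)$.

\begin{lemma}\label{l:round}
(a) We have $|\In(A)-\En(\fl A)|\le4T$.
(b) If $\|A'-\lambda A\|_\infty\le c$ and $1/c\le|\lambda|\le c$, then $|\En(\fl A)-\En(\fl{A'})|\le CT$, where $C$ depends only on $c$. \thmsym
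\end{lemma}
\begin{IEEEproof}
Given $\fl A$, each coordinate of $A$ has variance at most $1/4$, so $\In(A)\le\En(\fl A)+T/2$. Conversely, $\En(\fl A)\le\In(A)+\En(\fl A-\fl{A+Z})$. Each coordinate of this difference is an integer with second moment at most $4$ and hence entropy at most $4$. For (b), a coordinate of either rounded vector determines that of the other up to a number of values that depends only on $c$.
\end{IEEEproof}

\begin{lemma}\label{l:slices}
Let $0<\theta<1$ and let $J\subseteq[-1/\theta,1/\theta]$ satisfy $|J|\ge\theta$.

(a) For $\gamma>0$, there is a $C=C(T,\theta,\gamma)$ such that
\begin{equation*}
\En(\fl A)\le\sup_{u\in J}\En(\fl{V+uA})+\gamma\Lambda(A)+C\ .
\end{equation*}

(b) For $\alpha>\alpha_0$, there is a $C=C(\theta,\alpha)$ such that, for every finitely supported $U$,
\begin{equation*}
\En(\fl A\mid U)\le\alpha\sup_{u\in J}\En(\fl{V+uA}\mid U)+CT\ .
\end{equation*}
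\thmsym
\end{lemma}
See Appendix~\ref{a:slices} for the proof. Part (a) implies that no single gain is much more informative than the average nearby gain.

\begin{lemma}\label{l:line}
For $\Gamma\ge1$ and $0<\gamma<1$, there is a $C=C(T,\Gamma,\gamma)$ with the following property. If $s$ is uniform on an interval of length $w$ inside $[-\Gamma w,\Gamma w]$, then
\begin{equation*}
\ex_s\,\In(A+sV)\ge\In(A)-\gamma\Lambda(A)-C\ .
\end{equation*}
\thmsym
\end{lemma}
\begin{IEEEproof}
Replacing $V$ by $wV$, we may take $w=1$. Put $\theta=\gamma/(1+3T/2)$. Let $\Ec$ be the set of $s$ in the interval with $|s|\ge\theta$ and
\begin{equation*}
\In(A+sV)<\In(A)-\theta\Lambda(A)-C\ .
\end{equation*}
Suppose that $|\Ec|>\theta$. Then $J=\{1/s:s\in\Ec\}$ lies in $[-1/\theta,1/\theta]$ and has measure at least $\theta/\Gamma^2$. For $u=1/s\in J$, we have $V+uA=u(A+sV)$, so Lemma~\ref{l:round} gives $\En(\fl{V+uA})\le\In(A+sV)+C_1$. Lemma~\ref{l:slices}(a), with parameters $\theta/\Gamma^2$ and $\theta$, now yields
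\begin{equation*}
\In(A)-4T\le\In(A)-C+C_1+C_2\ ,
\end{equation*}
where $C_1,C_2$ depend only on $T,\Gamma,\gamma$. We choose $C$ large enough that this is false, so that $|\Ec|\le\theta$.

It follows that $\In(A)-\In(A+sV)\le\theta\Lambda(A)+C$ except with probability $3\theta$. The same difference is always at most $\frac T2\Lambda(A)$. Taking expectations completes the proof.
\end{IEEEproof}

\subsection{Averaging Over Boxes}

For a function $U$ of the messages, define
\begin{equation*}
\phi_U(\Hm)=\tfrac1n\big(\en(\Ym_\Hm\mid U)-\en(\Zm)\big)\ ,
\end{equation*}
and write $\phi_0$ when $U$ is constant. Expanding $I(U;\Ym_\Hm)$ in two ways gives
\begin{equation}\label{e:identity}
\psi_U(\Hm)=\tfrac1n\En(U)-\phi_0(\Hm)+\phi_U(\Hm)\ .
\end{equation}
All of these functions are continuous in $\Hm$.

\begin{lemma}\label{l:box}
There is a positive function $\kappa=\kappa(P)=o(\log P)$, depending only on $T,L,N,M$, with the following property. Let $\Cc$ be a box and $\Gm$ a point, both in $[-M,M]^{NLB}$. Suppose that each side of $\Cc$, of length $w\ge0$ say, lies entirely within distance $2M^2w$ of the corresponding entry of $\Gm$. Then, for every code, every $U$, and $\Hm$ uniform on $\Cc$,
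\begin{equation*}
\ex\,\phi_U(\Hm)\ge\phi_U(\Gm)-\kappa\ .
\end{equation*}
In particular, this holds if $\Gm\in\Cc$ or if $\Cc$ is coarse. \thmsym
\end{lemma}
\begin{IEEEproof}
We replace the entries of $\Gm$ by those of $\Hm$ one at a time, skipping sides of length zero. Consider the gain from user $\ell$ to antenna $i$ in block $b$, and fix the current values of all other gains. Changing this gain by $s$ affects only the $T$ samples at antenna $i$ in block $b$. These equal $A+sV+Z$, where $A$ is the noiseless output before the change and $V=\xv_{\ell,b}$.

Condition on $U$ and on all other output samples. The conditional law of $(A,V)$ is finitely supported and does not depend on $s$, and $Z$ remains independent of it. By the chain rule, Lemma~\ref{l:line} with $\Gamma=2M^2$, and Jensen's inequality, the replacement lowers the average of $\en(\Ym\mid U)$ by at most
\begin{equation*}
\gamma\log\Big(2+LM^2\sum_{j=1}^L\ex\|\xv_{j,b}\|^2\Big)+C\ .
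\end{equation*}
Sum over all $NLB$ gains, apply Jensen's inequality over $b$, and divide by $n$. The total loss is at most
\begin{equation*}
\frac{NL}T\Big(\gamma\log\big(2+L^2M^2TP\big)+C\Big)\ .
\end{equation*}
Since $\gamma$ is arbitrary, this is $o(\log P)$.
\end{IEEEproof}

We can now make precise the claim that decodability spreads.

\begin{lemma}\label{l:spread}
Let $\Hm$ be uniform on any box $\Cc\subseteq[-M,M]^{NLB}$. If $\pr(\psi_U(\Hm)\le a)\ge\theta>0$, then
\begin{equation*}
\ex\,\psi_U(\Hm)\le a+\frac{4\kappa}\theta\ ,\qquad
\pr\Big(\psi_U(\Hm)>a+\frac{4\kappa}\theta\Big)\le\theta\ .
\end{equation*}
\thmsym
\end{lemma}
\begin{IEEEproof}
Let $c=\frac1n\En(U)-\sup_\Cc\phi_0+\sup_\Cc\phi_U$. By Lemma~\ref{l:box}, each of $\phi_0$ and $\phi_U$ is on average within $\kappa$ of its supremum. Hence, by~\eqref{e:identity}, $\ex|\psi_U(\Hm)-c|\le2\kappa$. The hypothesis then forces $c\le a+2\kappa/\theta$. The first claim follows directly, and the second follows from Markov's inequality.
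\end{IEEEproof}

\section{Choice of Coefficients: Proof of Theorem~\ref{t:adapt}}\label{s:proofadapt}

We assign one subspace to each channel and then show that rarely used subspaces have small total probability, however many there are. Set
\begin{equation*}
\theta=\frac\epsilon{2(L+1)}\ ,\qquad a_d=3^d\eta\log P\ ,
\end{equation*}
and choose $P_0$ so that $8\kappa/\theta\le a_0$ for $P\ge P_0$.

\noindent\textbf{The subspace of a channel:} Among all subspaces $\Sc$ with $\psi_\Sc(\Hm)\le a_{\dim\Sc}$, let $\Sc(\Hm)$ be one of largest dimension $d(\Hm)$. The zero subspace always qualifies. For any subspace $\Ac$,
\begin{equation}\label{e:absorb}
\psi_\Ac(\Hm)\le2a_{d(\Hm)}\quad\Longrightarrow\quad\Ac\subseteq\Sc(\Hm)\ .
\end{equation}
Otherwise, $\Ac+\Sc(\Hm)$ would have dimension greater than $d(\Hm)$. By subadditivity of entropy, its equivocation would be at most $3a_{d(\Hm)}=a_{d(\Hm)+1}$, contradicting maximality.

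In particular, $\Sc(\Hm)$ is unique and contains every vector that is $\eta$-decodable at $\Hm$. The sets $\Ec_\Sc=\{\Hm\in\Bc:\Sc(\Hm)=\Sc\}$ form a finite measurable partition of $\Bc$. Call $\Sc$ \emph{heavy} if $\pr(\Ec_\Sc)\ge\theta$ and \emph{light} otherwise.

\noindent\textbf{Light subspaces:} Form a binary tree of boxes with root $\Bc$ by bisecting the coordinates in cyclic order. The \emph{density} of a set in a box is the fraction of the box that it occupies.

Let $\Sc$ be light, of dimension $d$. By martingale convergence, almost every $\Hm\in\Ec_\Sc$ lies in a box of the tree in which $\Ec_\Sc$ has density at least $\theta$. Take the largest such box. It is not the root, so it has a parent $\Cc$, and the density of $\Ec_\Sc$ in $\Cc$ lies in $[\theta/2,\theta)$.

We have $\psi_\Sc\le a_d$ on $\Ec_\Sc$. Lemma~\ref{l:spread}, applied to $\Cc$ with $\theta/2$, shows that
\begin{equation*}
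\psi_\Sc(\Hm')\le a_d+8\kappa/\theta\le2a_d
\end{equation*}
for all $\Hm'\in\Cc$ outside a set of density $\theta/2$. If such an $\Hm'$ has $d(\Hm')=d$, then~\eqref{e:absorb} gives $\Sc\subseteq\Sc(\Hm')$. The dimensions agree, so $\Hm'\in\Ec_\Sc$. Consequently, the entire set $\{\Hm':d(\Hm')=d\}$ has density at most $3\theta/2$ in $\Cc$.

Now fix $d$ and collect these parents over all light subspaces of dimension $d$. Up to a null set, they cover the channels whose subspace is light and of dimension $d$. The maximal boxes in the collection are disjoint, so these channels have probability at most $3\theta/2$. Summing over $d=0,\ldots,L$, we find that $\Sc(\Hm)$ is heavy with probability at least $1-\epsilon$.

\noindent\textbf{Heavy subspaces:} Let $\Sc^*$ be the sum of all heavy subspaces. Property (a) follows from the previous paragraph. For each heavy $\Sc$, Lemma~\ref{l:spread} on $\Bc$ gives
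\begin{equation*}
\ex\,\psi_\Sc(\Hm)\le a_L+4\kappa/\theta\le2a_L\ .
\end{equation*}
Since $\dim\Sc^*\le L$, it is already the sum of at most $L$ heavy subspaces. Subadditivity gives $\ex\,\psi_{\Sc^*}(\Hm)\le2La_L$, which is (b). \hfill$\blacksquare$

\section{Individual Messages: Proof of Theorem~\ref{t:messages}}\label{s:proofmessages}

It remains to treat a fixed coefficient vector. We do so by comparing the channel with one in which a user has been switched off.

\begin{lemma}\label{l:peel}
Let $\Hm$ be uniform on a coarse box, and let $\qv$ have support $\Ic$. If $\ex\,\psi_\qv(\Hm)\le a$, then $\ex\,\psi_{w_\Ic}(\Hm)\le|\Ic|(a+\kappa)$. \thmsym
\end{lemma}
\begin{IEEEproof}
Relabel the users so that $\Ic=\{1,\ldots,m\}$. For $0\le j\le m$, let $W_j=(w_1,\ldots,w_j)$ and $U_j=\sum_{\ell\le j}q_\ell\wt_\ell$. Let $\Ym^j$ be the output when columns $j+1,\ldots,m$ of every $\Hm_b$ are set to zero, and define
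\begin{equation*}
e_j=\tfrac1n\,\ex_\Hm\,\En(W_j\mid\Ym^j)\ .
\end{equation*}
Then $e_0=0$ and $e_m=\ex\,\psi_{w_\Ic}(\Hm)$, so it suffices to show that $e_j\le e_{j-1}+a+\kappa$.

Since the messages are independent,
\begin{equation*}
\En(U_j\mid\Ym^j)=\En(U_m\mid\Ym_\Hm,w_{j+1},\ldots,w_m)\le n\psi_\qv(\Hm)\ .
\end{equation*}
Therefore,
\begin{equation}\label{e:step}
e_j\le a+\tfrac1n\,\ex_\Hm\,\En(W_j\mid U_j,\Ym^j)\ .
\end{equation}
For $i\in\{j-1,j\}$, we have
\begin{equation*}
\En(W_j\mid U_j,\Ym^i)=\En(W_j\mid U_j)-\en(\Ym^i\mid U_j)+\en(\Ym^i\mid W_j)\ .
\end{equation*}
The last term is the same for both values of $i$, because $W_j$ determines $\xv_j$. For the middle term, apply Lemma~\ref{l:box} with the gains of user $j$ ranging over their intervals, all other gains held fixed, and $\Gm$ equal to zero on the gains of user $j$. This is permitted because the box is coarse, and it gives
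\begin{equation*}
\ex_\Hm\,\en(\Ym^j\mid U_j)\ge\ex_\Hm\,\en(\Ym^{j-1}\mid U_j)-n\kappa\ .
\end{equation*}
Hence, replacing $\Ym^j$ by $\Ym^{j-1}$ in~\eqref{e:step} costs at most $\kappa$. Finally, $q_j\ne0$ and the labeling is injective, so $U_j$ and $W_{j-1}$ determine $w_j$. Thus $\En(W_j\mid U_j,\Ym^{j-1})\le\En(W_{j-1}\mid\Ym^{j-1})$, which completes the induction.
\end{IEEEproof}

\noindent\textit{Proof of Theorem~\ref{t:messages}:} Take $P_0$ and $\Sc^*$ from the proof of Theorem~\ref{t:adapt}, so that $\kappa\le\eta\log P$. Let $\Dc$ be the union of the supports of the vectors in $\Sc^*$. Property (a) is immediate. Each $\ell\in\Dc$ lies in the support of some $\qv\in\Sc^*$, so Lemma~\ref{l:peel} gives
\begin{equation*}
\ex\,\psi_{w_\ell}(\Hm)\le L\big(2L3^L+1\big)\eta\log P\ .
\end{equation*}
Summing over $\ell\in\Dc$ yields (b). \hfill$\blacksquare$

\section{Unbounded Coherence Time: Proof of Theorem~\ref{t:long}}\label{s:prooflong}

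Fix $\alpha>\alpha_0$ and assume, by symmetry, that $R_2\ge R_1$. All constants below are independent of $n$ and $P$. Let $\Gc$ be the set of $\hv\in[-M,M]^2$ at which some $\qv$ with $q_2\ne0$ is reliably decodable. Every spanning set of $\FF^2$ contains such a vector, and the boxes are coarse. Hence $\Gc$ has density at least $2\theta$ in the square, for some constant $\theta>0$. Assign to each $\hv\in\Gc$ the first such vector in a fixed ordering, scaled so that $q_2=1$. This partitions $\Gc$ into sets $\Ec_\qv$.

\noindent\textbf{Two combinations in one box:} We claim that there are a box $\Cc$, a vector $\qv$, and a point $\hv'\in\Cc$ such that $\Ec_\qv$ has density at least $\theta/2$ in $\Cc$ and some $\qv'$ linearly independent of $\qv$ is reliably decodable at $\hv'$.

If some $\Ec_\qv$ has density at least $\theta$ in the square, then we take $\Cc$ to be the square, and the spanning hypothesis supplies $\hv'$. Otherwise, as in Section~\ref{s:proofadapt}, almost every point of each $\Ec_\qv$ lies in a box of the bisection tree in which $\Ec_\qv$ has density in $[\theta/2,\theta)$. If none of these boxes met $\Gc\setminus\Ec_\qv$, then $\Gc$ would have density below $\theta$ in each of them. Passing to the maximal boxes, it would have density at most $\theta$ in the square, which is false. This proves the claim.

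\noindent\textbf{Comparing the two channels:} Rescale $\Cc$ to the unit square and use polar coordinates around $\hv'$. The disc of radius $\rho=\sqrt{\theta/(4\pi)}$ has area $\theta/4$, so some ray meets $\Ec_\qv$ outside this disc in a set of length at least $\theta/36$. That is, for some $\mathbf v\in\RR^2$, the set of $s\in[\rho,\sqrt2]$ with $\hv'+s\mathbf v\in\Ec_\qv$ has measure at least $\theta/36$.

Let $J$ be the set of reciprocals of these $s$. Apply Lemma~\ref{l:slices}(b), with a constant depending only on $\theta$ in place of $\theta$, to
\begin{equation*}
A=h_1'\xv_1+h_2'\xv_2\ ,\quad V=v_1\xv_1+v_2\xv_2\ ,\quad U=\uv_\qv\ .
\end{equation*}
Together with Lemma~\ref{l:round}, applied for each value of $U$, this gives
\begin{equation}\label{e:compare}
\phi_U(\hv')\le\alpha\sup_{\hv\in\Ec_\qv}\phi_U(\hv)+O(1)\ .
\end{equation}

Put $R=R_1+R_2$ and $R_U=\frac1n\En(U)$. Since $U$ and $\uv_{\qv'}$ determine both messages, \eqref{e:fano} gives
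\begin{equation*}
\phi_U(\hv')\ge R-R_U-o(\log P)\ .
\end{equation*}
On $\Ec_\qv$, \eqref{e:fano}, \eqref{e:identity}, and the power constraint give
\begin{equation*}
\phi_U(\hv)\le\tfrac12\log P-R_U+o(\log P)\ .
\end{equation*}
Substituting into~\eqref{e:compare}, we obtain
\begin{equation*}
R+(\alpha-1)R_U\le\tfrac\alpha2\log P+o(\log P)\ .
\end{equation*}
Finally, $R_U\ge\frac1n\En(U\mid w_1)=R_2\ge R/2$. Hence $r_1+r_2\le2\alpha/(1+\alpha)$, and we let $\alpha$ decrease to $\alpha_0$. \hfill$\blacksquare$

\section{Conclusions}

For any fixed coherence time, the non-integer penalty cannot be removed by a better code, a larger field, or a better choice of coefficients. At high power, linear computation outperforms the decoding of individual messages only if the transmitters' knowledge of the channel improves with the power, or if the channel lies in an exceptional set. Gains of order $o(\log P)$ are not excluded and may matter at practical powers.

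The main question left open is the sharp result for unbounded coherence time. The restriction on $T$ enters our proofs only through Lemma~\ref{l:line}. If that lemma holds with a loss of $T\big(\gamma\log(2+\ex\|A\|^2/T)+C\big)$, where $C$ is independent of $T$, then Theorems~\ref{t:adapt}--\ref{t:region} hold uniformly in $T$ with the same proofs. The arithmetic Kakeya conjecture, which asserts Theorem~\ref{t:kt} for every $\alpha>1$, would give this bound through Lemma~\ref{l:slices}(b).

\appendices

\section{Proof of Lemma~\ref{l:slices}}\label{a:slices}

\noindent\textbf{Part (a):} Let $m=T+1$. Constants denoted by $C$ depend only on $T,\theta,\gamma$. Let $p_u$ be the probability mass function of $\fl{V+uA}$ and put $c=2+1/\theta$. For $u\in J$ and $y\in\RR^T$, define
\begin{equation*}
f(u,y)=\max\big\{p_u(z)^{1/m}:z\in\ZZ^T,\ \|z-y\|_\infty\le c\big\}\ ,
\end{equation*}
and let $f=0$ for $u\notin J$. Then $\int f^m\le|J|(2c)^T\le C$. For $a\in\RR^T$, define
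\begin{equation*}
G(a)=\sup_{x\in\RR^T}\int_J\int_{[0,1]^T}f(u,x+ua+y)\,dy\,du\ .
\end{equation*}

We first rescale Theorem~\ref{t:kakeya}. Take $Q>\sqrt T$ and put $F(u,y)=f(u,Qy)$ and $\delta=\sqrt T/Q$. For $\|a\|_\infty\le1$, each region of integration in the definition of $G(Qa)$ is covered, after rescaling, by at most $C$ unit tubes of radius $\delta$ in the direction $e(a)$ of $(1,a)$. Hence $G(Qa)\le CF^*_\delta(e(a))$. The map $a\mapsto e(a)$ is injective with Jacobian bounded below, and $\int F^m=Q^{-T}\int f^m$. Theorem~\ref{t:kakeya} with exponent $\gamma/(2m)$ therefore gives
\begin{equation*}
\int_{\|a\|_\infty\le Q}G(a)^m\,da\le CQ^{\gamma/2}\ .
\end{equation*}
For $z\in\ZZ^T$, let $g(z)$ be the infimum of $G$ on $z+[0,1)^T$. Summing over dyadic values of $Q$,
\begin{equation}\label{e:weights}
\sum_{z\in\ZZ^T}g(z)^m\big(2+\|z\|_\infty\big)^{-\gamma}\le C\ .
\end{equation}

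Next, fix a realization of $(A,V)$. For $a\in\fl A+[0,1)^T$, $u\in J$, and $y\in[0,1]^T$, the point $V+ua+y$ is within $c$ of $\fl{V+uA}$ in every coordinate. Choosing $x=V$ gives
\begin{equation*}
g(\fl A)\ge\int_Jp_u(\fl{V+uA})^{1/m}\,du\ .
\end{equation*}
By Jensen's inequality,
\begin{equation*}
-m\,\ex\log g(\fl A)\le\frac1{|J|}\int_J\En(\fl{V+uA})\,du-m\log|J|\ .
\end{equation*}
Gibbs' inequality with the weights in~\eqref{e:weights} gives
\begin{equation*}
\En(\fl A)\le-m\,\ex\log g(\fl A)+\gamma\,\ex\log\big(2+\|\fl A\|_\infty\big)+C\ .
\end{equation*}
The last expectation is at most $1+\Lambda(A)$ and $|J|\ge\theta$, which proves (a).

\noindent\textbf{Part (b):} Take $j_0$ from Theorem~\ref{t:kt}. By Szemer\'edi's theorem~\cite{szemeredi75}, there is an $N_0$ such that every subset of $\{1,\ldots,N_0\}$ of density at least $\theta^2/2$ contains an arithmetic progression of length $j_0+1$. By averaging, some grid of $N_0$ points with spacing $2/(\theta N_0)$ in $[-1/\theta,1/\theta]$ has at least this fraction of its points in $J$. Hence $J$ contains $u_j=u_0+j\sigma$ for $0\le j\le j_0$, where $2/(\theta N_0)\le\sigma\le2/\theta$.

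Put $\bar A=\fl{\sigma A}$ and $\bar V=\fl{V+u_0A}$. Theorem~\ref{t:kt} also holds conditionally:
\begin{equation*}
\En(\bar A\mid U)\le\alpha\max_{0\le j\le j_0}\En(\bar V+j\bar A\mid U)\ .
\end{equation*}
Indeed, if $U$ has rational probabilities, we apply the theorem to a concatenation of independent samples from the conditional laws, with each value of $U$ represented in proportion to its probability. The general case follows by continuity. Since $\bar V+j\bar A$ is within $j_0+1$ of $V+u_jA$ in every coordinate, Lemma~\ref{l:round}(b) completes the proof. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{t:region}}\label{a:region}

Choose $\epsilon$ so that the event in the hypothesis has probability greater than $K\epsilon$, and fix $\eta\in(0,1)$. For large $P$, Theorem~\ref{t:messages} provides a set $\Dc_i$ for each receiver $i$. By~\eqref{e:fano}, reliably decodable vectors are $\eta$-decodable. Some realization of the channels lies in the event and avoids all $K$ exceptional sets, so $\Uc\subseteq\Dc_1\cup\cdots\cup\Dc_K$.

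By Lemma~\ref{l:box}, the average of $\phi_U$ over any coarse box is within $\kappa$ of its supremum over the cube. By~\eqref{e:identity}, the averages of $\psi_U$ over two coarse boxes therefore differ by at most $2\kappa$. Apply this with $U=w_{\Dc_i}$ for each $i$. For $\Hm$ uniform on the box of the first receiver, we obtain
\begin{equation}\label{e:all}
\ex\,\psi_{w_\Uc}(\Hm)\le K\big(3^{L+1}L^3\eta\log P+2\kappa\big)\ .
\end{equation}

For $\Ic\subseteq\Uc$ and every $\Hm$, independence of the messages gives
\begin{equation*}
\sum_{\ell\in\Ic}R_\ell\le\tfrac1nI(w_\Ic;\Ym_\Hm\mid w_{\Ic^c})+\psi_{w_\Uc}(\Hm)\ .
\end{equation*}
Let $P_{\ell,t}$ be the power of user $\ell$ at time $t$. By the Gaussian entropy bound and the Cauchy--Binet formula, time $t$ contributes at most
\begin{equation*}
\max_{\Jc\subseteq\Ic,\ |\Jc|\le N}\ \sum_{\ell\in\Jc}\tfrac12\log(1+P_{\ell,t})+O(1)
\end{equation*}
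to the mutual information. We have $1+P_{\ell,t}\le(1+P_\ell)(1+P_{\ell,t}/P_\ell)$, and the time average of $\log(1+P_{\ell,t}/P_\ell)$ is at most $1$. Hence
\begin{equation*}
\sum_{\ell\in\Ic}R_\ell\le\max_{\Jc\subseteq\Ic,\ |\Jc|\le N}\ \sum_{\ell\in\Jc}\frac{\beta_\ell}2\log P+O(1)+\psi_{w_\Uc}(\Hm)\ .
\end{equation*}
Average over $\Hm$ using~\eqref{e:all}, divide by $\frac12\log P$, and let $P\to\infty$ and then $\eta\to0$. \hfill$\blacksquare$

\end{document}
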